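\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ptime}{\ensuremath{\mathsf{P}}}
\newcommand{\PPAD}{\ensuremath{\mathsf{PPAD}}}
\newcommand{\PLS}{\ensuremath{\mathsf{PLS}}}
\newcommand{\CLS}{\ensuremath{\mathsf{CLS}}}
\newcommand{\PG}{\textbf{PG}}

\title{On the Proving Game for Nash-Convergent Dynamics:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Suppose we may query a dynamic that is promised to converge to a Nash equilibrium from every starting point. Does this help us find an equilibrium? Biggar, Papadimitriou and Piliouras formalized the question as the \emph{Proving Game}, and showed that the adversary who answers the queries wins unless $\Ptime=\PPAD$. We give a short proof of their theorem that uses no estimates. The adversary answers each new query with a point that has not yet been queried, so her answers contain no cycle. Any finite table of answers without a cycle extends to a continuous map that sends every point, in finitely many steps, to any chosen equilibrium that was not queried.
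\end{abstract}

\section{Introduction}

Every finite game has a Nash equilibrium \cite{Nas51}, but finding one is $\PPAD$-complete, even with two players \cite{DGP09,CDT09}. One may still hope that the players reach an equilibrium by repeating a simple update, perhaps for a very long time. Milionis, Papadimitriou, Piliouras and Spendlove \cite{MPPS23} ruled this out for a demanding notion of convergence in a degenerate game. For ordinary convergence, Biggar, Papadimitriou and Piliouras \cite{BPP26} proposed a computational obstacle. Their \emph{Impossibility Conjecture} says that an efficiently computable update that converges to equilibrium in all games would imply $\Ptime=\PPAD$. They proved complexity collapses for several restricted kinds of dynamics. For general dynamics they introduced the \emph{Proving Game} \PG, which models proofs that use the update as a black box, and showed that the adversary wins it if $\Ptime\ne\PPAD$ \cite[Theorem 5.3]{BPP26}. This is the culminating theorem of their paper, and it is our subject.

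In their proof, the adversary answers with exponentially small steps of the Brown--von Neumann--Nash dynamic. Afterwards she surrounds each query with a small ball, maps everything outside the balls to an equilibrium $T$, and interpolates along straight lines inside the balls. The difficulty is that an interpolated value may land in a ball and so create a cycle. They exclude this by estimates at three exponentially small scales, which show that a cycle would place $T$ very close to a line known to the prover, and by an algorithm that finds an approximate equilibrium on such a line.

A second proof follows from recent work of Wang \cite[Theorem 4.1]{Wan26}, who constructs Nash-convergent dynamics that can be evaluated exactly in time polynomial in the lengths of the game and the query. The adversary can answer with such a dynamic. Wang's result is much stronger than the theorem about \PG: in this model of evaluation, it makes the conjecture equivalent to $\Ptime=\PPAD$. The construction prescribes successors for the short rational profiles, choosing points of one edge so as to avoid cycles, and joins these values to a contraction inside small boxes. It relies on an algebraic description of the contraction, an explicit clearance lemma, and a routing argument for the orbits through the boxes.

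We keep the balls, the constant map outside them, and the simulation of the prover from \cite{BPP26}. Cycle-free answers on an edge, with local corrections kept clear of one another, also appear in \cite{Wan26}, and we claim no priority for those ideas. Adversaries who commit to a function only after the last query are standard in lower bounds for fixed points \cite{HPV89}. Our observation is that all the analysis disappears if the interpolation passes \emph{through one point in general position}. An orbit can then go from one ball to another only by following the adversary's answers. Our contributions are these:

\begin{itemize}[nosep]
\item We prove an elementary extension property for finite tables without cycles (Proposition~\ref{prop:ext}).
\item We deduce the theorem on \PG\ (Theorem~\ref{thm:main}). The only outside results used are the existence of equilibria and the hardness of approximating them.
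\item The same proof shows that the adversary's answers can ignore the payoffs, and that her final dynamic has a Lyapunov function.
\end{itemize}

\medskip\noindent
Section~\ref{sec:prelim} fixes definitions. Sections~\ref{sec:dyn} and~\ref{sec:pg} contain the whole proof. Section~\ref{sec:hard}, which is independent of them, shortens two of the hardness proofs of \cite{BPP26}, and Section~\ref{sec:disc} discusses the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Games}
A game $G$ has two players, $n$ strategies in total, and rational payoffs in $[0,1]$. Its description length is $|G|$. Games in which a player has only one strategy are solved by inspection, so we assume that both have at least two. The set $X$ of mixed profiles is then a convex polytope of dimension at least two. Distances are measured in the maximum norm.

A profile is an \emph{$\varepsilon$-approximate Nash equilibrium} if neither player can gain more than $\varepsilon$ by switching to a pure strategy, and a \emph{Nash equilibrium} if this holds for $\varepsilon=0$. For rational profiles the condition can be tested in polynomial time. Every game has a Nash equilibrium \cite{Nas51}, and indeed a rational one \cite{LH64}.

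\begin{lemma}[Chen, Deng and Teng \cite{CDT09}]\label{lem:cdt}
For some polynomial $r$, computing a $1/r(|G|)$-approximate Nash equilibrium of a two-player game $G$ is $\PPAD$-complete.
\end{lemma}

We fix this $r$. If $\Ptime\ne\PPAD$, every polynomial-time algorithm for this problem fails on infinitely many games, since finitely many failures could be repaired by a lookup table.

\subsection*{Dynamics and Nash Convergence}
A (discrete-time) \emph{dynamic} is a continuous map $\Phi:X\to X$, and $\Phi^t$ is its $t$-th iterate. The following are notions (A) and (B) of \cite{BPP26}.

\begin{definition}
A dynamic $\Phi$ is \emph{Nash-convergent} if, for every $x\in X$, the sequence $\Phi^t(x)$ converges to a Nash equilibrium. It is \emph{uniformly Nash-convergent} if it also has a \emph{Lyapunov function}, that is, a continuous $L:X\to[0,1]$ with $L(\Phi^t(x))<L(x)$ whenever $t\ge1$ and $x$ is not an equilibrium.
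\end{definition}

\section{A Family of Nash-Convergent Dynamics}\label{sec:dyn}

A \emph{table} is a map $f:Q\to X$ on a finite set $Q\subset X$. It is \emph{acyclic} if there are no $q_1,\dots,q_k\in Q$, with $k\ge1$, such that $f(q_j)=q_{j+1}$ for $j<k$ and $f(q_k)=q_1$.

\begin{proposition}\label{prop:ext}
Let $f:Q\to X$ be an acyclic table and let $T\in X\setminus Q$. There is a dynamic $\Phi$ that agrees with $f$ on $Q$ and satisfies $\Phi^t(x)=T$ for all $x\in X$ and all $t>|Q|$.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.4pt}]
\draw[dashed] (0,0) -- (6.6,0);
\draw[very thick] (0,0) -- (3.3,1.8) -- (6.6,0);
\draw (2.2,0) circle (0.5);
\draw (4.4,0) circle (0.5);
\node[dot,label=left:{$f(q)$}] at (0,0) {};
\node[dot,label=below:{$q$}] at (2.2,0) {};
\node[dot,label=above:{$q'$}] at (4.4,0) {};
\node[dot,label=right:{$T$}] at (6.6,0) {};
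\node[dot,label=above:{$c$}] at (3.3,1.8) {};
\node at (1.3,1.15) {$P_q$};
\end{tikzpicture}
\caption{The straight segment from $f(q)$ to $T$ may run through other points of $Q$. The path through $c$ misses them, so it also misses small balls around them.}
\label{fig:bend}
\end{figure}

\begin{proof}
Let $V=Q\cup f(Q)\cup\{T\}$. Since $X$ contains a triangle, finitely many lines cannot cover it. Choose $c\in X$ on none of the lines through two distinct points of $V$. Then for each $v\in V$, the segment $[v,c]$ contains no other point of $V$.

For $q\in Q$, let $P_q:[0,1]\to X$ be the path that runs along $[f(q),c]$ and then along $[c,T]$, spending half its time on each (Figure~\ref{fig:bend}). Since $T\notin Q$, this path contains no point of $Q$ except possibly $f(q)$. The paths are compact and $Q$ is finite. So for small enough $\rho>0$, the balls $B_q=\{x\in X:\|x-q\|\le\rho\}$, $q\in Q$, are pairwise disjoint, do not contain $T$, and satisfy
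\begin{equation}\label{eq:follow}
P_q \text{ meets } B_{q'} \quad\Longrightarrow\quad q'=f(q).
\end{equation}
Define
\[
\Phi(x)=
\begin{cases}
P_q\bigl(\|x-q\|/\rho\bigr) & \text{if } x\in B_q \text{ for some } q\in Q,\\
T & \text{otherwise.}
\end{cases}
\]
This map is continuous because $P_q(1)=T$. Also $\Phi(q)=P_q(0)=f(q)$ for $q\in Q$, and $\Phi(T)=T$.

By \eqref{eq:follow}, if $x\in B_q$ and $\Phi(x)\in B_{q'}$, then $q'=f(q)$. Suppose that $x,\Phi(x),\dots,\Phi^{|Q|}(x)$ all lay in balls. Their centers would be $|Q|+1$ points of $Q$, each the image under $f$ of the one before. Two of them would coincide, giving a cycle of $f$. Hence one of these iterates lies outside all the balls, and every later iterate equals $T$.
\end{proof}

If $T$ is a Nash equilibrium, then $\Phi$ is Nash-convergent. It is even uniformly so, by the standard device of summing along the orbit:
\[
L(x)=\frac{1}{|Q|+1}\sum_{t=0}^{|Q|}\|\Phi^t(x)-T\|
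\qquad\text{satisfies}\qquad
L(x)-L(\Phi(x))=\frac{\|x-T\|}{|Q|+1}.
\]
If the table and $T$ are rational, then $c$ and $\rho$ can be chosen rational, so finitely many rational numbers describe $\Phi$.

\section{The Proving Game}\label{sec:pg}

We restate the rules from \cite{BPP26}. The prover, Bob, is a deterministic polynomial-time algorithm with a polynomial bound $p$ of his choice. The adversary, Alice, has no computational limits. A \emph{run} on a game $G$, which both of them see, has $p(|G|)$ rounds. In each round Bob computes for at most $p(|G|)$ steps and queries a profile. Alice replies with a profile, which she claims is the value of her dynamic at the query. At the end Bob outputs a profile.

Alice \emph{prevails} on $G$ if this output is not a $1/r(|G|)$-approximate Nash equilibrium and she can describe a Nash-convergent dynamic that agrees with all her replies. She wins \PG\ if she prevails on at least one game.

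\begin{theorem}[\cite{BPP26}, Theorem 5.3]\label{thm:main}
Unless $\Ptime=\PPAD$, Alice has a strategy that wins \PG\ against every Bob.
\end{theorem}

\begin{proof}
For $j\ge1$, let $a_j$ be the profile in which player~1 puts probability $1/j$ on the first strategy and the rest on the second, and player~2 plays the first strategy. These profiles are distinct. Alice answers a repeated query as she did before. She answers a new query $q$ with
\begin{center}
\emph{the first $a_j$ that is not among the queries so far, $q$ included.}
\end{center}
She only needs $j\le p(|G|)+1$, so her replies can be computed in polynomial time.

Fix Bob, and consider the following polynomial-time algorithm. On input $G$, it simulates the run, tests each query and Bob's output, and returns any of them that is a $1/r(|G|)$-approximate Nash equilibrium. By Lemma~\ref{lem:cdt}, it fails on infinitely many games. Let $G$ be any one of them, let $Q$ be the set of queries in the run on $G$, and let $f(q)$ be the reply to $q$.

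Bob's output is not a $1/r(|G|)$-approximate equilibrium. Neither is any query, so a rational Nash equilibrium $T$ of $G$ lies outside $Q$. The table $f$ is acyclic, because if $f(q)$ is queried at all, it is first queried strictly later than $q$ is first queried. Proposition~\ref{prop:ext} now gives a dynamic that agrees with all the replies and takes every profile to $T$. So Alice prevails on $G$.
\end{proof}

\paragraph{Remark.}
The proof applies to any polynomial-time rule for Alice whose table is acyclic when no query is an equilibrium. This includes the original rule $f(x)=x+\gamma\beta(x)$ of \cite{BPP26}, where $\gamma$ is exponentially small in $|G|$ and $\beta$ is the Brown--von Neumann--Nash field
\[
\beta_a(x)=g_a(x)-x_a\sum_b g_b(x).
\]
Here $g_a(x)\in[0,1]$ is the positive part of the gain from switching to strategy $a$, and $b$ ranges over the same player's strategies. The field vanishes only at equilibria \cite{Nas51}, and $f$ maps $X$ to itself when $\gamma\le1/n$. Each $g_a$ is $2n$-Lipschitz, so $\beta$ is $5n^2$-Lipschitz.

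Suppose that queries $q_1,\dots,q_k$, none an equilibrium, form a cycle, with $k\le p(|G|)$. Then $\sum_j\beta(q_j)=0$. Start the cycle at a point where $\|\beta\|$ is largest, and put $M=\|\beta(q_1)\|>0$. Every $q_j$ is within $k\gamma M$ of $q_1$, so
\[
M=\Bigl\|\frac1k\sum_{j}\bigl(\beta(q_1)-\beta(q_j)\bigr)\Bigr\|\le 5n^2k\gamma M .
\]
This is impossible once $5n^2p(|G|)\gamma<1$, which holds for all large games. The calculation is a crude form of the classical lower bounds on periods of Lipschitz systems \cite{Yor69,BFM89}.

\section{Two Hardness Results}\label{sec:hard}

Two of the restricted cases in \cite{BPP26} also have short proofs. We do not treat their results on Type~2 dynamics or on equilibria in affine subspaces.

A dynamic is of \emph{Type 1} if there is an equilibrium $z$ such that every $x\ne z$ moves a positive distance along the segment $[x,z]$, and $z$ stays fixed. The proof below avoids the algorithm for equilibria on a line that is used in \cite{BPP26}.

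\begin{theorem}[\cite{BPP26}, Theorem 4.2]
If one polynomial-time algorithm evaluates a Type 1 dynamic $\Phi$ of every game at rational profiles, then $\Ptime=\PPAD$.
\end{theorem}
\begin{proof}
Evaluate $\Phi$ at three distinct pure profiles; these are not collinear. If one of them is fixed, it is $z$. Otherwise the three lines joining each of them to its image all contain $z$, and they do not all coincide. So $z$ is their only common point, and Gaussian elimination finds it. Now apply Lemma~\ref{lem:cdt}.
\end{proof}

For the second result, fix a polynomial $\pi$ and let $S_G$ be the set of profiles written with at most $\pi(|G|)$ bits, which we take to include the pure profiles. As in the reduction of \cite{BPP26}, the update is assumed to stay within this precision. The idea of the proof is theirs; we only omit their encoding into a complete problem.

\begin{theorem}[\cite{BPP26}, Theorem 4.4]
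Suppose that for every game there are maps $\Phi:S_G\to S_G$ and $L:S_G\to\mathbb N$, computable in polynomial time from $G$ and $x$, with $L(\Phi(x))<L(x)$ whenever $x$ is not an equilibrium. Then $\PPAD=\CLS$.
\end{theorem}
\begin{proof}
Consider local search on $S_G$, starting at a pure profile, with cost $L$ and with $\Phi(x)$ as the only neighbor of $x$. This problem is in $\PLS$ by definition \cite{JPY88}, and every local optimum is a Nash equilibrium. By Lemma~\ref{lem:cdt}, $\PPAD\subseteq\PLS$. The conclusion follows from $\CLS=\PPAD\cap\PLS$ \cite{FGHS23}.
\end{proof}

\section{Discussion}\label{sec:disc}

Proposition~\ref{prop:ext} says exactly what the promise of convergence tells the prover. A table whose queries are not equilibria is consistent with a Nash-convergent dynamic if and only if it is acyclic. In that case it is consistent with convergence to every equilibrium of the game, so it gives no clue to the limit.

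The extension uses only that $X$ is convex and has dimension at least two, and the second condition is needed. On $[0,1]$ the table $f(1/5)=f(3/5)=2/5$ is acyclic, yet every continuous extension has a fixed point between $1/5$ and $3/5$.

As in \cite{BPP26}, Alice's final dynamic depends on the run and on an equilibrium, and it does not fix the other equilibria. The rules of \PG\ allow both. For one efficiently computable dynamic that is chosen in advance and fixes every equilibrium, we refer to Wang's more elaborate construction \cite{Wan26}.

\begin{thebibliography}{MPPS23}

\bibitem[BFM89]{BFM89}
S.~Busenberg, D.~Fisher, and M.~Martelli.
Minimal periods of discrete and smooth orbits.
\emph{American Mathematical Monthly}, 96:5--17, 1989.

\bibitem[BPP26]{BPP26}
O.~Biggar, C.~Papadimitriou, and G.~Piliouras.
On the complexity of learning Nash equilibria.
arXiv:2602.16016, 2026.

\bibitem[CDT09]{CDT09}
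X.~Chen, X.~Deng, and S.-H.~Teng.
Settling the complexity of computing two-player Nash equilibria.
\emph{Journal of the ACM}, 56(3), 2009.

\bibitem[DGP09]{DGP09}
C.~Daskalakis, P.~W.~Goldberg, and C.~H.~Papadimitriou.
The complexity of computing a Nash equilibrium.
\emph{SIAM Journal on Computing}, 39(1):195--259, 2009.

\bibitem[FGHS23]{FGHS23}
J.~Fearnley, P.~W.~Goldberg, A.~Hollender, and R.~Savani.
The complexity of gradient descent: $\CLS=\PPAD\cap\PLS$.
\emph{Journal of the ACM}, 70(1), 2023.

\bibitem[HPV89]{HPV89}
M.~D.~Hirsch, C.~H.~Papadimitriou, and S.~A.~Vavasis.
Exponential lower bounds for finding Brouwer fixed points.
\emph{Journal of Complexity}, 5:379--416, 1989.

\bibitem[JPY88]{JPY88}
D.~S.~Johnson, C.~H.~Papadimitriou, and M.~Yannakakis.
How easy is local search?
\emph{Journal of Computer and System Sciences}, 37(1):79--100, 1988.

\bibitem[LH64]{LH64}
C.~E.~Lemke and J.~T.~Howson, Jr.
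Equilibrium points of bimatrix games.
\emph{Journal of the Society for Industrial and Applied Mathematics}, 12(2):413--423, 1964.

\bibitem[MPPS23]{MPPS23}
J.~Milionis, C.~Papadimitriou, G.~Piliouras, and K.~Spendlove.
An impossibility theorem in game dynamics.
\emph{Proceedings of the National Academy of Sciences}, 120(41), 2023.

\bibitem[Nas51]{Nas51}
J.~Nash.
Non-cooperative games.
\emph{Annals of Mathematics}, 54(2):286--295, 1951.

\bibitem[Wan26]{Wan26}
Q.~Wang.
Polynomial-time continuous updates for global Nash convergence in finite games.
arXiv:2612.00811, 2026.

\bibitem[Yor69]{Yor69}
J.~A.~Yorke.
Periods of periodic solutions and the Lipschitz constant.
\emph{Proceedings of the American Mathematical Society}, 22:509--512, 1969.

\end{thebibliography}

\end{document}
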